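\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\trm}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Grph}{\mathsf{Grph}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\fc}{\mathfrak F}
\newcommand{\Tt}{\overline T}
\newcommand{\eb}{\overline e}
\newcommand{\mb}{\overline m}
\newcommand{\VMat}{\V\text{-}\mathsf{Mat}}
\newcommand{\Enr}{(\Tt,\V)\text{-}\Cat}
\newcommand{\Int}{\Cat(T,\V)}
\newcommand{\Catd}{\Cat_{\mathsf d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
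\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized multicategories: the range of the embedding]
{Generalized multicategories: transport, descent, and the exact range of the embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized multicategory, cartesian monad, enriched category,
internal category, extensive category, effective descent morphism}

\begin{abstract}
A cartesian monad $T$ on a lextensive category $\V$ induces a lax monad $\Tt$
on $\VMat$, and a change-of-base functor $\Int\to\Enr$ from internal to enriched
generalized multicategories. We show that every enriched $(\Tt,\V)$-category
carries a canonical descent datum. By descending it, we construct a
pullback-preserving left adjoint for a class of monads, called
\emph{point-covered}, which need not be fibrewise discrete.

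This hypothesis is optimal. If $\V$ is regular, or if distinct points in $\V$
are disjoint, then a fully faithful, pullback-preserving left adjoint exists if
and only if the terminal object is connected and $T$ is point-covered. This
extends and corrects the embedding theorem of Prezado and Lucatelli Nunes, which
fails for the free category monad on graphs.

We also prove their criterion for effective descent of enriched functors for
every cartesian monad on every lextensive category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Over an extensive base $\V$, the hom-objects of an enriched category can be
summed into a single object of arrows. This identifies enriched categories with
internal categories whose object-of-objects is discrete; see \cite{Ver92},
\cite[Section 9]{Luc18}, \cite{CFP17} and, for the role of the terminal object,
\cite{MSV23}. Both notions have multicategorical versions: the \emph{internal
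$T$-categories} of \cite{Bur71,Her00,Lei04}, and the \emph{enriched
$(T,\V)$-categories} of \cite{CT03}. A common framework is given in \cite{CS10}.

These were compared by Prezado and Lucatelli Nunes \cite{PL24} (see also
\cite{Pre25}), whose work is our starting point. From a cartesian monad $T$ on a
lextensive category $\V$, they obtain a lax monad $\Tt$ on $\V$-matrices and a
change-of-base functor
\begin{equation*}
  \Gamma_!\colon\Int\to\Enr ,
\end{equation*}
induced by the functor $\Gamma=\V(\trm,-)$ of points. Their main theorem
\cite[Lemma 9.1, Theorem 9.2]{PL24} asserts that summing hom-objects gives a
fully faithful, pullback-preserving left adjoint to $\Gamma_!$, provided that
$\trm$ is connected and $T$ is \emph{fibrewise discrete}.

Our goal is to determine when such a left adjoint exists. Write $DX$ for the
coproduct of $X$ copies of $\trm$. Let $J\subseteq T\trm$ be the union of the
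points of $T\trm$, and let $T_J=J\times_{T\trm}T$. We call $T$
\emph{point-covered} if, for each nonempty set $X$, the canonical morphism
$q_X\colon D\Gamma TDX\to T_JDX$ is an effective descent morphism and $T_Jq_X$
is a descent morphism. In a topos, this says that both are epimorphisms. We
prove the following (Theorems \ref{thm:adj} and \ref{thm:main}).

\begin{maintheorem}
If $T$ is point-covered, then $\Gamma_!$ has a pullback-preserving left adjoint,
which is fully faithful if and only if $\trm$ is connected. Conversely, suppose
that $\V$ is regular or has disjoint points. If $\Gamma_!$ has a fully faithful,
pullback-preserving left adjoint, then $\trm$ is connected and $T$ is
point-covered.
\end{maintheorem}

The converse applies to all Grothendieck toposes, to $\Top$ and to $\Cat$. The
first part yields embeddings for monads which are not fibrewise discrete, and it
yields the adjunction in the two examples left out in
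\cite[Subsections 8.1, 8.2]{PL24}.

The theorem also shows that the statement in \cite{PL24} needs a correction. The
free category monad on graphs is fibrewise discrete, but $\Gamma_!$ has no fully
faithful left adjoint in that case (Proposition \ref{prop:counter}). The missing
hypothesis is that $D\Gamma T\trm\to T\trm$ be a monomorphism. Once it is added,
the hypotheses of \cite{PL24} become necessary and sufficient for the left
adjoint to be given by sums (Proposition \ref{prop:sum}), and their theorem is
the case of ours in which every $q_X$ is invertible.

Our method is different from the double categorical one of \cite{PL24}. Distinct
points of $TDX$ may overlap, and we show that an enriched category identifies
the corresponding hom-objects over the overlap. The left adjoint glues the
hom-objects along these identifications. They come from the action of the image
under $\Tt$ of an identity matrix. For quantales, this action is familiar from
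the \emph{unitary} relations of \cite[Chapter III]{HST14}; what we add is its
reading as a descent datum. The way in which we descend a categorical structure,
through arrows, pairs and triples, is due to Le Creurer \cite{Cre99}, and was
adapted to internal multicategories in \cite{PL23}.

\subsection*{Outline of the paper:}
Section \ref{sect:prelim} describes both kinds of multicategory in terms of
spans. In Section \ref{sect:transport} we construct the descent datum, and prove
the basic comparison result, Theorem \ref{thm:compare}. Point-covered monads are
introduced, with examples, in Section \ref{sect:covered}.

Section \ref{sect:adj} constructs the left adjoint and compares it with the one
in \cite{PL24}. We also show there that a left adjoint exists for every
accessible cartesian monad when $\V$ is locally presentable. Section
\ref{sect:embedding} proves the converse, completing the main theorem.

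In Section \ref{sect:descent}, we remove from the descent criterion
\cite[Theorem 10.5]{PL24} all three of its extra hypotheses on $(T,\V)$. Section
\ref{sect:epilogue} lists what remains open.

\section{Spans, matrices and multicategories}\label{sect:prelim}

Throughout, $\V$ is a \emph{lextensive} category: it is locally small, and has
finite limits and small coproducts, which are disjoint and stable under pullback
\cite{CLW93}. We assume that the terminal object $\trm$ is not initial. We write
\begin{equation*}
  D=-\ast\trm\ \dashv\ \Gamma=\V(\trm,-)\colon\V\to\Set,
\end{equation*}
with unit $\eta$ and counit $\eps$. The functor $D$ is faithful and preserves
finite limits. It is fully faithful if and only if $\trm$ is \emph{connected}
\cite[Lemma 7.7]{PL24}. An object $Y$ is \emph{discrete} if $\eps_Y$ is
invertible, and we say that $\V$ \emph{has disjoint points} if every $\eps_Y$ is
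a monomorphism. We usually omit $D$ on morphisms.

We use generalized elements, so that $f\in A$ denotes a morphism with codomain
$A$. Case distinctions on elements of a coproduct are justified by extensivity.

We fix a cartesian monad $T=(T,m,e)$ on $\V$: the functor $T$ preserves
pullbacks, and the naturality squares of $m$ and $e$ are pullbacks. For a
morphism $k\colon Y\to Z$, this has the following consequences:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} if $g\in TY$ and $Tk(g)\in TZ'$ for a subobject $Z'\subseteq Z$,
  then $g\in T(k^{-1}Z')$;
\item\label{C2} if $Tk(g)=e(z)$, then $g=e(y)$ for a unique $y$, and $k(y)=z$;
\item\label{C3} $TTk$ is a pullback of $Tk$.
\end{enumerate}

\subsection{Descent:}
A \emph{descent datum} for $q\colon E\to B$ is a morphism $d\colon A\to E$ with
a morphism $A\times_BE\to A$, written $(f,\xi)\mapsto f\cdot\xi$, such that
\begin{equation*}
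  d(f\cdot\xi)=\xi,\qquad f\cdot df=f,\qquad (f\cdot\xi)\cdot\xi'=f\cdot\xi'.
\end{equation*}
Each $C\to B$ gives a \emph{canonical} datum on $C\times_BE$, with
$(f,\xi)\cdot\xi'=(f,\xi')$. We say $q$ is an \emph{almost descent},
\emph{descent} or \emph{effective descent} morphism if this assignment is,
respectively, faithful, fully faithful or an equivalence. We use the following
standard facts about categories with finite limits \cite{JT94,JST04}:
\begin{itemize}[label=--]
\item the almost descent morphisms are the pullback-stable epimorphisms, and the
  descent morphisms are the pullback-stable regular epimorphisms;
\item descent morphisms are closed under pullback, composition and finite
  products, and pullback along a descent morphism reflects isomorphisms;
\item split epimorphisms, and epimorphisms in a topos, are effective descent
  morphisms.
\end{itemize}

\subsection{Internal $T$-categories:}
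For a span $TC_0\xleftarrow{d}C_1\xrightarrow{c}C_0$, put
\begin{align*}
  C_2&=\{(f,g)\in C_1\times TC_1 : df=Tc(g)\},\\
  C_3&=\{(f,g,h)\in C_2\times TTC_1 : Td(g)=TTc(h)\}.
\end{align*}
A \emph{$T$-category} $\cat C$ is such a span, with identities
$u\colon C_0\to C_1$ and a composition $\bullet\colon C_2\to C_1$. We require
$du=e$, $cu=1$, $d(f\bullet g)=m\,Td(g)$, $c(f\bullet g)=cf$, and
\begin{equation*}
  ucf\bullet e(f)=f,\qquad f\bullet Tu(df)=f,\qquad
  (f\bullet g)\bullet m(h)=f\bullet T(\bullet)(g,h).
\end{equation*}
With the structure-preserving morphisms of spans, called functors, these form
the category $\Int$. Its pullbacks are computed componentwise.

The functor $\cat C\mapsto C_0$ is a fibration: the restriction $k^*\cat C$
along $k\colon Y\to C_0$ has object of arrows
$TY\times_{TC_0}C_1\times_{C_0}Y$. It has a right adjoint $\Ind$, where the
\emph{indiscrete} $T$-category $\Ind(Y)$ has object of arrows $TY\times Y$.

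Let $\Catd(T,\V)$ be the pullback of this fibration along $D$. An object is a
set $X$ with a $T$-category on $DX$, and a morphism is a function $k$ with a
functor over $Dk$. If $\trm$ is connected, this is equivalent to the full
subcategory of $\Int$ given by the $T$-categories with discrete
object-of-objects.

\subsection{Enriched $(\Tt,\V)$-categories:}
The monad $(\Tt,\mb,\eb)$ of \cite[Section 8]{PL24} is obtained by transferring
$T$ along $D\dashv\Gamma$. On sets, $\Tt X=\Gamma TDX$. We write
\begin{equation*}
  \phi_X=\eps_{TDX}\colon D\Tt X\to TDX,\qquad
  \phi^{(2)}_X=T\phi_X\circ\phi_{\Tt X},\qquad
  \phi^{(3)}_X=T\phi^{(2)}_X\circ\phi_{\Tt\Tt X}.
\end{equation*}
The monad structure is determined by $\phi\eb=e$ and $\phi\mb=m\phi^{(2)}$.

By extensivity, a $\V$-matrix $a$ from $X$ to $Y$ amounts to the span
$DX\leftarrow A\to DY$ with $A=\sum_{x,y}a(x,y)$. The entries of $\Tt a$ are the
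fibres of $TA\to TDX\times TDY$ over pairs of points. Hence $\Tt a$ is the span
with apex $D\Tt X\times_{TDX}TA\times_{TDY}D\Tt Y$. In these terms, the
horizontal lax $\Tt$-algebras of \cite[Section 5]{PL24} read as follows.

An \emph{enriched graph} is a set $X$ with a span
$D\Tt X\xleftarrow{d}A\xrightarrow{c}DX$. The matrices $a\cdot\Tt a$ and
$a\cdot\Tt a\cdot\Tt\Tt a$ have apexes
\begin{align*}
  A_2&=\{(f,g,\sigma)\in A\times TA\times D\Tt^2X :
      Tc(g)=\phi(df),\ Td(g)=\phi(\sigma)\},\\
  A_3&=\{(f,g,\sigma,h,\tau)\in A_2\times TTA\times D\Tt^3X :
      TTc(h)=T(\phi d)(g),\ TTd(h)=\phi^{(2)}(\tau)\}.
\end{align*}
The last two equations say that $(g,h,\phi\tau)\in TA_2$. An \emph{enriched
category} $\cat A$ is an enriched graph with morphisms $u\colon DX\to A$ and
$\mu\colon A_2\to A$. We require $du=\eb$, $cu=1$,
$d\mu(f,g,\sigma)=\mb\sigma$, $c\mu(f,g,\sigma)=cf$, and
\begin{align}
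  \mu\bigl(ucf,\,e(f),\,\eb(df)\bigr)&=f,\label{eq:left}\\
  \mu\bigl(f,\,Tu(\phi df),\,\Tt\eb(df)\bigr)&=f,\label{eq:right}\\
  \mu\bigl(\mu(f,g,\sigma),\,m(h),\,\mb(\tau)\bigr)
    &=\mu\bigl(f,\,T\mu(g,h,\phi\tau),\,\Tt\mb(\tau)\bigr).\label{eq:assoc}
\end{align}
An \emph{enriched functor} $p$ consists of a function $p_0$ on objects and a
morphism $p_1$ on arrows, compatible with $d,c,u,\mu$. This defines $\Enr$.

Restrictions and indiscrete objects are formed as in the internal case. Since
$D$, $T$ and $\Tt$ preserve pullbacks, the pullbacks of enriched graphs and of
enriched categories are computed componentwise, and they are preserved by
$A\mapsto A_2$ and $A\mapsto A_3$.

\subsection{Change-of-base:}
There is a functor $\Phi\colon\Catd(T,\V)\to\Enr$. It keeps the set $X$ of
objects, and $\Phi\cat C$ has object of arrows $A=C_1\times_{TDX}D\Tt X$, with
$d$ the second projection. Writing $\pi\colon A\to C_1$ for the first
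projection, the structure is
\begin{equation*}
  u(x)=(ux,\eb x),\qquad \mu(f,g,\sigma)=(\pi f\bullet T\pi(g),\ \mb\sigma).
\end{equation*}
The change-of-base functor, denoted $\V(\trm,-)$ in \cite{PL24}, is
\begin{equation}\label{eq:gamma}
  \Gamma_!\colon\Int\to\Enr,\qquad \Gamma_!\cat C=\Phi(\Gamma C_0,\eps^*\cat C).
\end{equation}
Its objects are the points of $C_0$, and its hom-object at $(\xi,x)$ is the
fibre of $C_1$ over $(T\eps\circ\xi,x)$.

\section{Transport of domains}\label{sect:transport}

Let $\cat A$ be an enriched category. If $f\in A$ and $\xi\in D\Tt X$ satisfy
$\phi\xi=\phi df$, we define the \emph{transport} of $f$ to $\xi$ by
\begin{equation*}
  f\cdot\xi=\tr(f,\xi)=\mu\bigl(f,\,Tu(\phi\xi),\,\Tt\eb(\xi)\bigr).
\end{equation*}
It has domain $\xi$ and codomain $cf$.

\begin{lemma}\label{lem:transport}
Let $(f,g,\sigma)\in A_2$.
\begin{enumerate}[label=(\alph*)]
\item\label{tr:a} If $\phi\xi=\phi df$, then
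  $\mu(f\cdot\xi,g,\sigma)=\mu(f,g,\sigma)$.
\item\label{tr:b} If $\phi^{(2)}\sigma'=\phi^{(2)}\sigma$, then
  $\mu(f,g,\sigma)\cdot\mb\sigma'=\mu\bigl(f,\,T\tr(g,\phi\sigma'),\,\sigma'\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{tr:a}, consider
\begin{equation*}
  \bigl(f,\ Tu(\phi\xi),\ \Tt\eb_X(\xi),\ Te(g),\ \Tt\eb_{\Tt X}(\sigma)\bigr).
\end{equation*}
This lies in $A_3$: the two sides of the first defining equation are
$Te(\phi\xi)$, and those of the second are $Te(\phi\sigma)$. By the monad laws,
the left side of \eqref{eq:assoc} is $\mu(f\cdot\xi,g,\sigma)$. Since
$\phi\xi=Tc(g)$ and $\phi\sigma=Td(g)$, the right side is $\mu(f,Tk(g),\sigma)$,
where $k=\mu\circ\langle uc,e,\eb d\rangle$. By \eqref{eq:left}, $k$ is the
identity.

For \ref{tr:b}, note that
$T(\phi d)(g)=\phi^{(2)}\sigma=T\phi(\phi\sigma')$. Hence $(g,\phi\sigma')$ lies
in $T(A\times_{TDX}D\Tt X)$, and the statement makes sense. The same equation,
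with the naturality of $\phi^{(2)}$, shows that
\begin{equation*}
  \bigl(f,\ g,\ \sigma,\ TTu(\phi^{(2)}\sigma'),\ \Tt\Tt\eb_X(\sigma')\bigr)\in A_3 .
\end{equation*}
By naturality of $m$ and $\mb$, the left side of \eqref{eq:assoc} is
\begin{equation*}
  \mu\bigl(\mu(f,g,\sigma),\,Tu(\phi\mb\sigma'),\,\Tt\eb(\mb\sigma')\bigr)
  =\mu(f,g,\sigma)\cdot\mb\sigma'.
\end{equation*}
On the right side, the third argument is $\sigma'$, and the second is
\begin{equation*}
  T\mu\bigl(g,\ T(Tu\circ\phi)(\phi\sigma'),\ T(\Tt\eb)(\phi\sigma')\bigr)
  =T\tr(g,\phi\sigma').\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:datum}
Transport is a descent datum on $d\colon A\to D\Tt X$ for $\phi_X$. It is
preserved by enriched functors, and it is the canonical datum when
$\cat A=\Phi\cat C$.
\end{corollary}

\begin{proof}
We have $f\cdot df=f$ by \eqref{eq:right}, and
$(f\cdot\xi)\cdot\xi'=f\cdot\xi'$ by Lemma \ref{lem:transport}\ref{tr:a}.
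Enriched functors preserve $u$ and $\mu$, hence transport. The last assertion is
the right identity law of $\cat C$.
\end{proof}

\begin{lemma}\label{lem:chains}
Let $TDX\leftarrow C_1\to DX$ be a span, and let $A=C_1\times_{TDX}D\Tt X$. The
morphisms
\begin{equation*}
  \pi_2(f,g,\sigma)=(\pi f,T\pi(g)),\qquad
  \pi_3(f,g,\sigma,h,\tau)=(\pi f,T\pi(g),TT\pi(h))
\end{equation*}
from $A_2$ to $C_2$ and from $A_3$ to $C_3$ are pullbacks of
$\phi_X\times\phi^{(2)}_X$ and of $\phi_X\times\phi^{(2)}_X\times\phi^{(3)}_X$,
respectively.
\end{lemma}

\begin{proof}
As $T$ preserves pullbacks, $g\in TA$ amounts to a compatible pair
$(T\pi(g),Td(g))$, and $h\in TTA$ to a compatible pair $(TT\pi(h),TTd(h))$. In
$A_3$, the second components are determined by $\sigma$ and $\tau$. So an element
of $A_3$ amounts to $(f',g',h')\in C_3$ together with $\xi,\sigma,\tau$ such that
\begin{equation*}
  \phi\xi=df',\qquad\phi^{(2)}\sigma=Td(g'),\qquad\phi^{(3)}\tau=TTd(h').
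\end{equation*}
For $A_2$, omit $h'$ and $\tau$.
\end{proof}

\begin{theorem}\label{thm:compare}
Suppose that, for every nonempty set $X$, $\phi_X$ is an effective descent
morphism and $T\phi_X$ is a descent morphism. Then
$\Phi\colon\Catd(T,\V)\to\Enr$ is an equivalence.
\end{theorem}

\begin{proof}
On both sides, a category with no objects is initial, and only receives functors
from categories with no objects. We may therefore assume that all sets of objects
are nonempty. If $X$ is nonempty, so are $\Tt X$ and $\Tt\Tt X$. By \ref{C3},
$TT\phi_X$ is a descent morphism, hence so are $\phi^{(2)}_X$ and
$\phi^{(3)}_X=TT\phi_X\circ T\phi_{\Tt X}\circ\phi_{\Tt\Tt X}$. It follows that
$\pi$, $\pi_2$ and $\pi_3$ in Lemma \ref{lem:chains} are descent morphisms.

Let $p\colon\Phi\cat C\to\Phi\cat C'$ be an enriched functor. It preserves
transport, so $\pi p_1$ coequalizes the kernel pair of $\pi$. Thus
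$\pi p_1=\hat p\pi$ for a unique $\hat p\colon C_1\to C'_1$. The equations which
make $(p_0,\hat p)$ a functor hold after composing with the epimorphisms $\pi$
and $\pi_2$, so they hold. Since $p_1$ is determined by $\pi p_1$ and $p_0$, this
is the unique preimage of $p$. Hence $\Phi$ is fully faithful.

Now let $\cat A$ be an enriched category. By Corollary \ref{cor:datum} and
effectiveness, we may assume that $A=C_1\times_{TDX}D\Tt X$ for some
$d\colon C_1\to TDX$, with transport the canonical datum. The morphism $c$ is
invariant under transport, so it descends to $c\colon C_1\to DX$. We take $\pi u$
as identities.

To define composition, let $(f,g,\sigma)$ and $(f',g',\sigma')$ have the same
image under $\pi_2$. Then $f'=f\cdot df'$ and
$\phi^{(2)}\sigma'=\phi^{(2)}\sigma$. Also $g'=T\tr(g,\phi\sigma')$, since both
sides have the same images under $T\pi$ and $Td$. Lemma \ref{lem:transport} gives
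\begin{equation*}
  \mu(f',g',\sigma')=\mu(f,g',\sigma')=\mu(f,g,\sigma)\cdot\mb\sigma'.
\end{equation*}
So $\pi\mu$ coequalizes the kernel pair of $\pi_2$, and there is a unique
$\bullet\colon C_2\to C_1$ such that
\begin{equation*}
  \pi\mu(f,g,\sigma)=\pi f\bullet T\pi(g).
\end{equation*}
This element has domain $\phi\mb\sigma=m\phi^{(2)}\sigma=m\,Td(T\pi(g))$ and
codomain $cf$. As $\pi_2$ is an epimorphism, $\bullet$ has the required domain
and codomain. Applying $\pi$ to \eqref{eq:left}, \eqref{eq:right} and
\eqref{eq:assoc} gives the three laws of a $T$-category, composed with the
epimorphisms $\pi$, $\pi$ and $\pi_3$. We obtain a $T$-category $\cat C$ with
$\Phi\cat C=\cat A$.
\end{proof}

\section{Point-covered monads}\label{sect:covered}

An enriched category only involves the part of $T\trm$ that is reached by points,
so we localize the hypothesis of Theorem \ref{thm:compare} to that part. For a
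subobject $J\subseteq T\trm$, let
\begin{equation*}
  T_JY=\{t\in TY: T!(t)\in J\}.
\end{equation*}
The functor $T_J$ preserves pullbacks, and its inclusion in $T$ is a cartesian
natural transformation. If $J$ contains every point of $T\trm$, then $\phi_X$
factors through a morphism $q_X\colon D\Tt X\to T_JDX$.

We say $T$ is \emph{point-covered} if there is a subobject $J\subseteq T\trm$
containing every point such that, for every nonempty set $X$,
\begin{itemize}[label=--]
\item $q_X$ is an effective descent morphism, and
\item $T_Jq_X$ is a descent morphism.
\end{itemize}
Taking $X=1$ shows that $J$ is the image of $\eps_{T\trm}$, so it is unique.

\begin{lemma}\label{lem:sub}
Let $T$ be point-covered.
\begin{enumerate}[label=(\alph*)]
\item $T_J$ is a cartesian submonad of $T$.
\item $\Cat(T_J,\V)$ is the full subcategory of $\Int$ given by those $\cat C$
  for which $d$ factors through $T_JC_0$. It is coreflective, and the
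  coreflection $\cat C_J$ has objects $C_0$ and arrows $d^{-1}(T_JC_0)$.
\item $T_J$ and $T$ have the same enriched categories and functors, and
  $\Phi(\cat C_J)\cong\Phi\cat C$ naturally in $\cat C\in\Catd(T,\V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point $e_\trm$ lies in $J$. The morphism
$T_Jq_1\circ q_{\Tt1}\colon D\Tt\Tt1\to T_JT_J\trm$ is a regular epimorphism, and
its composite with $m$ is $\phi\mb$, which factors through $J$. Hence $m$ maps
$T_JT_J\trm$ into $J$. By naturality, $e$ and $m$ restrict to $T_J$ at every
object. The restrictions are cartesian, by cancellation of pullbacks.

(b) If $df\in T_JC_0$ and $Tc(g)=df$, then $g\in T_JC_1$. Likewise, an element
$h\in TTC_1$ with $TTc(h)\in T_JT_JC_0$ lies in $T_JT_JC_1$. So when $d$ factors
through $T_JC_0$, the objects $C_2$ and $C_3$ are the same for both monads. By
(a), $d^{-1}(T_JC_0)$ contains the identities and is closed under composition in
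any $\cat C$. Every functor from a $T_J$-category to $\cat C$ factors through it.

(c) The objects $T_JDX$ and $TDX$ have the same points, so the induced monads on
$\Set$ agree. As $\phi$ factors through $T_J$, the argument for (b) shows that
$A_2$ and $A_3$ agree too, and that $\cat C_J\to\cat C$ becomes invertible after
pullback along $\phi_X$.
\end{proof}

\subsection{Fibrewise discrete monads:}
Following \cite{PL24}, $T$ is \emph{fibrewise discrete} if, for every set $X$,
the fibre of $TDX\to T\trm$ over each point is discrete.

\begin{lemma}\label{lem:fibdisc}
The following are equivalent, and they imply that $T$ is point-covered:
\begin{enumerate}[label=(\alph*)]
\item $\trm$ is connected, $T$ is fibrewise discrete, and $\eps_{T\trm}$ is a
  monomorphism;
\item $\eps_{T\trm}$ is a monomorphism and, for $J=D\Tt1$, the morphism $q_X$ is
  invertible for every nonempty $X$.
\end{enumerate}
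\end{lemma}

\begin{proof}
Assume (a). Then $T_JDX$ is the coproduct of the fibres over points, so it is
discrete. It has the same points as $TDX$, so $q_X$ is its counit, which is
invertible.

Assume (b), and let $X$ be nonempty. Then $\phi_X$ is a monomorphism. So is
$e_{DX}$, being a pullback of $e_\trm$. From
$e\circ\eps_{DX}=\phi_X\circ D\Gamma e$ we see that the split epimorphism
$\eps_{DX}$ is a monomorphism. Hence $D\eta_X$ is invertible, and so is $\eta_X$,
as $D$ is faithful. Since also $\Gamma D\emptyset=\emptyset$, the object $\trm$
is connected. The fibres of $TDX\to T\trm$ over points are those of
$D\Tt X\to D\Tt1$, so they are discrete. The case $X=\emptyset$ follows, because
$\emptyset$ is the pullback of the two functions $1\to2$, and discrete objects
are closed under pullbacks.
\end{proof}

\subsection{Operadic monads:}
Let $\V$ be a Grothendieck topos, and let $TY=\sum_nO_n\times Y^n$ be the monad
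of a non-symmetric operad in $\V$. Then $T$ is point-covered, whether or not
$\eps_{T\trm}$ is a monomorphism.

Indeed, the image of $\eps_{T\trm}$ has the form $J=\sum_nJ_n$, and the functor
$T_JY=\sum_nJ_n\times Y^n$ preserves epimorphisms. Let $X$ be nonempty and
$\mathbf x\in X^n$. There is a section of $TDX\to T\trm$ which sends $O_n$ to the
summand $O_n\times\{\mathbf x\}$. It sends points to points, so
$J_n\times\{\mathbf x\}$ lies in the image of $q_X$. Hence $q_X$ is an
epimorphism.

\subsection{Monads on families of sets:}
Every cartesian monad on $\Set^I$, for $I$ a nonempty set, is point-covered, with
$J=T\trm$. For nonempty $X$, the object $TDX$ has a point. The components of
$\phi_X$ are the projections $\prod_j(TDX)_j\to(TDX)_i$, so $\phi_X$ and
$T\phi_X$ are split epimorphisms.

This includes the free monoid monad on $\Set\times\Set$, and the monad whose
algebras are the $\Set$-valued functors on a small category. These are the
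examples to which the construction of \cite[Subsections 8.1, 8.2]{PL24} does not
apply.

\subsection{A monad which is not fibrewise discrete:}\label{ex:head}
Let $\V$ be the topos of functions $\alpha\colon Y_1\to Y_0$. Its terminal object
is connected, and its discrete objects are the bijections. Write $Y^+$ for the
set of nonempty lists in $Y$, and define
\begin{equation*}
  T\alpha\colon Y_1^+\to Y_0,\qquad (y_1,\dots,y_n)\mapsto\alpha(y_1).
\end{equation*}
The unit and multiplication are those of the free semigroup monad on domains, and
identities on codomains. This monad is cartesian, as pullbacks are computed
componentwise.

The fibre of $TDX\to T\trm$ over the point $2$ is a projection $X^2\to X$, so $T$
is not fibrewise discrete. However, the components of $\phi_X$ are the identity
of $X^+$ and the surjection $X^+\to X$, and $T$ preserves epimorphisms. Hence $T$
is point-covered, with $J=T\trm$.

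\section{Induced adjunction}\label{sect:adj}

\begin{lemma}\label{lem:objects}
Let $L\dashv\Gamma_!$, and let $\cat A$ have set of objects $X$. Up to
isomorphism, $(L\cat A)_0=DX$, and the unit is $\eta_X$ on objects. In
particular, if $L$ is fully faithful, then $\trm$ is connected.
\end{lemma}

\begin{proof}
We have $\Gamma_!\Ind(Y)\cong\Ind(\Gamma Y)$. So composition with the unit gives a
bijection $\V((L\cat A)_0,Y)\cong\Set(X,\Gamma Y)$, which says that its object
part is a universal arrow from $X$ to $\Gamma$. If $L$ is fully faithful, taking
$\cat A=\Ind(X)$ shows that every $\eta_X$ is invertible.
\end{proof}

\begin{theorem}\label{thm:adj}
Let $T$ be point-covered. Then $\Phi$ restricts to an equivalence
$\Catd(T_J,\V)\simeq\Enr$, and the composite
\begin{equation*}
  L\colon\Enr\simeq\Catd(T_J,\V)\xrightarrow{\ U\ }\Int
\end{equation*}
with the forgetful functor is a pullback-preserving left adjoint to $\Gamma_!$.

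It is fully faithful if and only if $\trm$ is connected. In that case, its
essential image consists of the $\cat C$ such that $C_0$ is discrete and
$T!\circ d\colon C_1\to T\trm$ factors through $J$.
\end{theorem}

\begin{proof}
The equivalence is Theorem \ref{thm:compare} for $T_J$, by Lemma \ref{lem:sub}.
Morphisms $DX\to C_0$ correspond to functions $X\to\Gamma C_0$. By the universal
properties of restriction and coreflection, $U$ therefore has the right adjoint
$R\cat C=(\Gamma C_0,(\eps^*\cat C)_J)$. Lemma \ref{lem:sub}(c) and
\eqref{eq:gamma} give $\Phi R\cong\Gamma_!$, so $L\dashv\Gamma_!$.

Pullbacks are computed componentwise and are preserved by $D$, so $U$ preserves
them. If $D$ is fully faithful, then so is $U$, and it has the stated image. The
remaining implication is Lemma \ref{lem:objects}.
\end{proof}

We can now say exactly when the left adjoint is given by the formula of
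\cite{PL24}. We say that $L\dashv\Gamma_!$ is \emph{given by sums} if $L\cat A$
has underlying span $TDX\xleftarrow{\phi d}A\xrightarrow{c}DX$, and the unit,
followed by the projection from the arrows of $\Gamma_!L\cat A$ to those of
$L\cat A$, is the identity of $A$.

\begin{proposition}\label{prop:sum}
The functor $\Gamma_!$ has a left adjoint given by sums if and only if $\trm$ is
connected, $T$ is fibrewise discrete, and $\eps_{T\trm}$ is a monomorphism.
\end{proposition}

\begin{proof}
Under the three conditions, each $q_X$ is invertible by Lemma \ref{lem:fibdisc}.
So $\pi\colon A\to(L\cat A)_1$ is invertible in Theorem \ref{thm:adj}, and $L$ is
given by sums.

Conversely, let $L$ be given by sums. The unit preserves transport, and transport
in $\Gamma_!L\cat A$ does not change the underlying arrow of $L\cat A$. Hence
$f\cdot\xi=f$ in $\cat A$, and so $\phi\xi=\phi df$ implies $\xi=df$. Take
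$\cat A=\Ind(X)$ and $x\in X$. Then $A=D\Tt X\times DX$, and we conclude that
$\phi_X$ is a monomorphism.

Put $J=D\Tt1$, and let $t\in T_JDX$. In $L\cat A$, the arrow
$f=(\Tt x(T!(t)),x)$ is composable with $g=T\langle\eb,x\rangle(t)$, and
$d(f\bullet g)=m\,Te(t)=t$. Hence $t$ factors through $\phi_X$. Thus $q_X$ is
invertible, and Lemma \ref{lem:fibdisc} applies.
\end{proof}

The mere existence of a left adjoint requires only conditions of size. For the
local presentability of $\Int$, see also \cite[Theorem 2.11]{FL25}.

\begin{proposition}\label{prop:lp}
If $\V$ is locally presentable and $T$ is accessible, then $\Gamma_!$ has a left
adjoint.
\end{proposition}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $\Gamma$, $T$ and finite limits in
$\V$ preserve $\kappa$-filtered colimits. Enriched graphs form the comma category
of $1_\V$ and $X\mapsto D\Tt X\times DX$. Its $\kappa$-filtered colimits are
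componentwise, and are preserved by $A\mapsto A_2$ and $A\mapsto A_3$. We obtain
$\Enr$ by inserting $u$ and $\mu$, equifying their domains and codomains, and
then equifying \eqref{eq:left}--\eqref{eq:assoc}. Comma categories, inserters and
equifiers of accessible functors are accessible \cite[2.43, 2.72, 2.76]{AR94}. So
$\Enr$ is accessible, with componentwise $\kappa$-filtered colimits. The same
holds for $\Int$, and $\Gamma_!$ preserves these colimits.

Both categories are fibred, over $\Set$ and $\V$ respectively. Limits in a fibre
are limits of the underlying spans, so they are preserved by restriction and by
$\Gamma_!$, which act on spans by pullback. A limit in the total category is
formed by taking the limit in the base, restricting to it, and taking the limit
in that fibre \cite{Gra66}. As $\Gamma$ preserves limits and $\Gamma_!$ preserves
restrictions, both categories are complete and $\Gamma_!$ preserves limits.

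Finally, an accessible, limit-preserving functor between complete accessible
categories has a left adjoint \cite[1.66, 2.47]{AR94}.
\end{proof}

\subsection{Free category monad:}
The free category monad $\fc$ on $\Grph$ is cartesian, finitary and fibrewise
discrete, and the terminal graph is connected. Hence it satisfies the hypotheses
of \cite[Theorem 9.2]{PL24}, and it is one of the examples given there. A left
adjoint to $\Gamma_!$ exists by Proposition \ref{prop:lp}.

\begin{proposition}\label{prop:counter}
For $T=\fc$, the functor $\Gamma_!$ is not essentially surjective. Hence its left
adjoint is not fully faithful.
\end{proposition}

\begin{proof}
The points of a graph are its loops, and $DX$ has vertex set $X$, with one loop
at each vertex and no other edges. So $\Tt X=\N\times X$, with $\eb(x)=(1,x)$ and
$\mb(n,k,x)=(nk,x)$.

Take $X=1$, and let $A\subseteq D\N$ consist of all vertices, and of the loops at
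$1,2,4,8,\dots$. In an edge $(f,g,\sigma)$ of $A_2$, the edge $f$ is the loop at
some $2^i$, and $g$ is a path of length $2^i$ in $A$. This path repeats the loop
at some $2^j$, so $\sigma=(2^i,2^j)$ and $\mb\sigma$ is an edge of $A$. Thus $A$
is closed under identities and composition in $\Ind(1)$, and defines an enriched
category $\cat A$.

Suppose $\cat A\cong\Gamma_!\cat C$. Then $C_0$ has a unique loop $r$, at a vertex
$x$. The hom-graph at $n$ consists of the vertices of $C_1$ over $(x,x)$ and the
edges of $C_1$ over $(r^n,r)$. So there is exactly one vertex over $(x,x)$, and
there is an edge $\theta$ over $(r^2,r)$. Both $\theta$ and $ur$ are loops at that
vertex, so they form a path $(\theta,ur)$. Then $\theta\bullet(\theta,ur)$ is an
edge over $(r^3,r)$. But $A$ has no loop at $3$.
\end{proof}

\begin{remark}\label{rem:slip}
The discrepancy comes from \cite[Lemma 8.3]{PL24}, which asserts that $\phi$ has a
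strong conjoint whenever it is cartesian. By \cite[Lemma 8.2]{PL24}, applied to
the identity matrix on a singleton, a strong conjoint requires the projection
$D\Tt1\times_{T\trm}D\Tt1\to D\Tt1$ to be invertible. This means that
$\eps_{T\trm}$ is a monomorphism, which fails for $\fc$. Our example does not
contradict \cite[Lemma 9.1]{PL24}, where the strong conjoint is a hypothesis.

Theorem \ref{thm:adj} also corrects the description of the image in
\cite[Theorem 10.3]{PL24}. The terminal $T$-category is $\Ind(\trm)$, whose object
of arrows is $T\trm$. So the image contains all $T$-categories with discrete
object-of-objects if and only if $J=T\trm$. When $\eps_{T\trm}$ is a monomorphism,
this requires $T\trm$ to be discrete. It fails for $T=M\times-$ on $\Top$, for any
non-discrete topological monoid $M$.
\end{remark}

\section{Embedding}\label{sect:embedding}

Our aim is now the converse of Theorem \ref{thm:adj}. Until Theorem
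\ref{thm:main}, we assume that
\begin{itemize}[label=--]
\item $\V$ is regular or has disjoint points, and
\item $\Gamma_!$ has a fully faithful, pullback-preserving left adjoint $L$.
\end{itemize}

By Lemma \ref{lem:objects}, $\trm$ is connected. We regard $\Catd(T,\V)$ as a full
subcategory of $\Int$, on which $\Gamma_!$ is $\Phi$. The functor $L$ takes values
in it and keeps the set of objects. The comonad $G=L\Phi$ on $\Catd(T,\V)$
preserves pullbacks.

Under either assumption on $\V$, we can factor $\phi_X$ as a descent morphism
$q_X\colon D\Tt X\to J_X$ followed by an inclusion $J_X\subseteq TDX$. Put $J=J_1$.
Any function $X\to X'$ maps $J_X$ into $J_{X'}$. In particular,
$J_X\subseteq T_JDX$. Using a retraction, we also get
\begin{equation}\label{eq:retract}
  J_{X'}\cap TDX=J_X\qquad\text{whenever }\emptyset\ne X\subseteq X'.
\end{equation}

We call an arrow of a $T$-category on $DX$ \emph{pointed} if its domain lies in
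$J_X$. The counit $G\cat C\to\cat C$ is inverted by $\Phi$, and pullback along
$q_X$ reflects isomorphisms. Therefore:
\begin{equation}\label{eq:lift}
  G\cat C\to\cat C\text{ is an isomorphism on pointed arrows.}
\end{equation}

\subsection*{Test categories:}
Fix a nonempty set $X$, two further objects $y$ and $z$, and a morphism
$W\to TDX$.

Let $\cat B(W)$ have objects $X+\{y\}$ and arrows $B_1=D(X+\{y\})+W$. The first
summand consists of the identities. The arrows in $W$ have codomain $y$, and their
domain is given by $W\to TDX$. By \ref{C1}, in a composable pair $(f,g)$ either
$f$ is an identity or $g$ consists of identities. With \ref{C2}, the identity laws
then determine the composition, and $\cat B(W)$ is a $T$-category. Its arrows with
codomain $y$ form the object $\trm+W$.

Let $\cat C(W)$ be obtained from $\cat B(W)$ by adjoining $z$, its identity, and an
object $T(\trm+W)$ of arrows with codomain $z$. The domain of $t\in T(\trm+W)$ is
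$m\,Td(t)$. If $(t,g)$ is composable, then $g\in TB_1$ by \ref{C1}. As $m$ is
cartesian, there is a unique $h\in TTB_1$ with $m(h)=g$ and $TTc(h)=Td(t)$. We put
\begin{equation*}
  t\bullet g=T(\bullet)(t,h).
\end{equation*}
This makes $T(\trm+W)$ the free right $\cat B(W)$-module on
$Ty\colon T\trm\to TD(X+\{y\})$, and $\cat C(W)$ is the usual collage of this
module. The laws of a $T$-category for $\cat C(W)$ reduce to those of $\cat B(W)$
and to the module laws. The construction is functorial in $W$.

For $t\in TW$, regard $t_0=T!(t)\in T\trm\subseteq T(\trm+W)$ as an arrow
$Ty(t_0)\to z$, and regard $t$ as a family of arrows into $y$. They are composable,
with $h=Te(t)$, and
\begin{equation}\label{eq:free}
  t_0\bullet t=t\in TW\subseteq T(\trm+W).
\end{equation}
If $W=J_X$ and $t\in T_JJ_X$, then $t_0$ is pointed, and $t$ is a family of pointed
arrows.

The first step compares two copies of this composite, which pass through different
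middle objects.

\begin{lemma}\label{lem:closed}
For every nonempty $X$, the morphism $m$ maps $T_JJ_X$ into $J_X$, and
$J_X=T_JDX$.
\end{lemma}

\begin{proof}
Let $X'=X+\{y_1,y_2,z\}$. For $i=1,2$, let $\cat C^i$ be a copy of $\cat C(J_X)$
on $X+\{y_i,z\}$, and let $\cat C^{12}$ be the pullback of
$\cat C^1\to\Ind(DX')\leftarrow\cat C^2$. Its set of objects is $X+\{z\}$.

A non-identity arrow of $\cat C^{12}$ has codomain $z$, and its domain lies in
\begin{equation*}
  TD(X+\{y_1\})\cap TD(X+\{y_2\})=TDX.
\end{equation*}
So all composites in $\cat C^{12}$ are given by the identity laws, and the pointed
arrows form a subcategory $\cat P$. Since $\Phi\cat P\cong\Phi\cat C^{12}$, we have
a functor $G\cat C^{12}\cong G\cat P\to\cat P$ which is the identity on objects.
Hence every arrow of $G\cat C^{12}$ is pointed.

Let $t\in T_JJ_X$. By \eqref{eq:lift}, $t_0$ and $t$ lift to $G\cat C^i$. Let $v_i$
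be the composite of the lifts; its domain is $m(t)$. We claim that $v_1$ and $v_2$
have the same image in $\cat Q=G\,\Ind(DX')$.

By \eqref{eq:lift}, for $s\in J_{X'}$ and $x\in DX'$ there is exactly one arrow
$[s,x]\colon s\to x$ in $\cat Q$. The image of $v_i$ is $f_i\bullet g_i$, where
\begin{equation*}
  f_i=[Ty_i(t_0),z],\qquad g_i=T[-,y_i](t).
\end{equation*}
Let $k=[e(y_1),y_2]\colon\trm\to Q_1$. By uniqueness,
$f_2\bullet Tk(t_0)=f_1$, and $k\bullet e[s,y_1]=[s,y_2]$ for $s\in J_X$.
Associativity at $(f_2,Tk(t_0),Te(g_1))$ now gives
\begin{equation*}
  f_1\bullet g_1=(f_2\bullet Tk(t_0))\bullet g_1
  =f_2\bullet T(k\bullet e(-))(g_1)=f_2\bullet g_2 ,
\end{equation*}
as claimed.

Since $G$ preserves the pullback, $(v_1,v_2)$ is an arrow of $G\cat C^{12}$, with
domain $m(t)\in TDX$. It is pointed, so $m(t)\in J_X$ by \eqref{eq:retract}.
Finally, if $s\in T_JDX$, then $Te(s)\in T_JJ_X$, so $s=m\,Te(s)\in J_X$.
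\end{proof}

Thus $q_X$ is the morphism of Section \ref{sect:covered}.

\begin{lemma}\label{lem:Tq}
If $\V$ is regular, then $T_Jq_X$ is a descent morphism for every nonempty $X$.
\end{lemma}

\begin{proof}
Let $X'=X+\{y,z\}$, and choose a retraction $r\colon X'\to X$. The morphism $q_X$
induces a functor $\kappa\colon\cat C'=\cat C(D\Tt X)\to\cat C=\cat C(J_X)$, which
is the identity on objects. Let $K\subseteq C_1$ be its image on arrows, and let
$B_1\subseteq C_1$ be the object of arrows of $\cat B(J_X)$.

We claim that $\pi^{-1}K$ is an enriched subcategory $\cat K$ of $\Phi\cat C$. It
contains the identities. Define $s\colon\pi^{-1}B_1\to C'_1$ by
\begin{equation*}
  s(b,\xi)=b\ \text{ if $b$ is an identity},\qquad
  s(b,\xi)=\Tt r(\xi)\in D\Tt X\ \text{ if }b\in J_X.
\end{equation*}
In the second case, $q_X\Tt r(\xi)=Tr(\phi\xi)=b$. Hence $\kappa s=\pi$.

Let $(f,g,\sigma)$ be composable in $\pi^{-1}K$. If $\pi f$ is an identity, then
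$g=e(f')$ by \ref{C2}, and $\pi f\bullet T\pi(g)=\pi f'\in K$. Otherwise, the
domain of $\pi f$ lies in $TD(X+\{y\})$, so $g\in T(\pi^{-1}B_1)$ by \ref{C1}.
After composing with a regular epimorphism, we may write $\pi f=\kappa f'$. Then
\begin{equation*}
  \pi f\bullet T\pi(g)=\kappa\bigl(f'\bullet Ts(g)\bigr)\in K .
\end{equation*}
This proves the claim.

Consider the transpose $L\cat K\to\cat C$ of the inclusion. As the unit is
invertible, its image under $\Phi$ is isomorphic to that inclusion. Since $q_{X'}$
is a descent morphism, $L\cat K\to\cat C$ maps the pointed arrows of $L\cat K$
isomorphically onto the pointed arrows in $K$.

Let $t\in T_JJ_X$. The object $K$ contains the arrows $J_X$ into $y$ and the arrows
$T\trm$ into $z$, so $t_0$ and $t$ lift to $L\cat K$. The composite of the lifts
has domain $m(t)$, so it is pointed by Lemma \ref{lem:closed}. Its image in
$\cat C$ therefore lies in $K$, and this image is $t$ by \eqref{eq:free}.

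Thus $T_JJ_X\subseteq T(\trm+J_X)$ is contained in the image of $T(\trm+q_X)$. The
pullback of $T(\trm+q_X)$ along this inclusion is $T_Jq_X$, which is consequently a
regular epimorphism.
\end{proof}

\begin{lemma}\label{lem:effective}
For every nonempty $X$, $q_X$ is an effective descent morphism.
\end{lemma}

\begin{proof}
Let $d\colon W\to D\Tt X$ carry a descent datum for $q_X$, or equivalently for
$\phi_X$. We must show that it is isomorphic to a canonical one. Let
$X'=X+\{y\}$, choose a retraction $r\colon X'\to X$, and put
\begin{equation*}
  W'=\{(w,\xi)\in W\times D\Tt X' : \phi\xi\in TDX,\ dw=\Tt r(\xi)\},\qquad
  (w,\xi)\cdot\xi'=(w\cdot\Tt r(\xi'),\xi').
\end{equation*}
This is a descent datum for $\phi_{X'}$, whose restriction to $D\Tt X$ is $W$. Let
$I=DX'\times_{TDX'}D\Tt X'$ be the canonical datum given by $e\colon DX'\to TDX'$.
Then $A=I+W'$ is an enriched graph on $X'$, where $c$ is the projection on $I$ and
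is constant at $y$ on $W'$.

Put $u=\langle1,\eb\rangle\colon DX'\to I$. Let $(f,g,\sigma)\in A_2$. If
$f\in W'$, then $g\in TI$ by \ref{C1}, and we call $f$ the \emph{leading arrow}. If
$f\in I$, then $g=e(f')$ by \ref{C2}, and the leading arrow is $f'$. In both cases,
the leading arrow $l$ satisfies $\phi dl=m\,T(\phi d)(g)=\phi\mb\sigma$. We define
\begin{equation*}
  \mu(f,g,\sigma)=l\cdot\mb\sigma .
\end{equation*}
The identity laws follow from $f\cdot df=f$, and from the fact that an element of
$I$ is determined by its domain and codomain.

For \eqref{eq:assoc}, both sides have the same domain, so it suffices to see that
they are transports of the same arrow. If $f\in W'$, this arrow is $f$. If
$f\in I$, then $(g,h,\phi\tau)=e(f',g',\sigma')$ for some $(f',g',\sigma')\in A_2$,
by \ref{C2}, and both sides are transports of the leading arrow of
$(f',g',\sigma')$.

We have obtained an enriched category $\cat A$, whose transport on $W'$ is the given
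datum. Since $\cat A\cong\Phi L\cat A$, transport on $A$ is the canonical datum of
$(L\cat A)_1$. Restrict this isomorphism to the arrows with codomain $y$ and domain
in $D\Tt X$. No element of $I$ is of this kind, by \ref{C2}. So $W$ is the canonical
datum of the object of arrows of $L\cat A$ with codomain $y$ and domain in $J_X$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a cartesian monad on a lextensive category $\V$ which is regular or has
disjoint points. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_!\colon\Int\to\Enr$ has a fully faithful, pullback-preserving left
  adjoint;
\item $\trm$ is connected and $T$ is point-covered.
\end{enumerate}
The implication from (b) to (a) holds in every lextensive category.
\end{theorem}

\begin{proof}
That implication is Theorem \ref{thm:adj}. Assume (a). Then $\trm$ is connected by
Lemma \ref{lem:objects}, and $J_X=T_JDX$ by Lemma \ref{lem:closed}. If $\V$ has
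disjoint points, $q_X$ is invertible, and we are done. If $\V$ is regular, we apply
Lemmas \ref{lem:Tq} and \ref{lem:effective}.
\end{proof}

\begin{corollary}
If $\V$ has disjoint points, as $\Top$ and $\Cat$ do, then $\Gamma_!$ has a fully
faithful, pullback-preserving left adjoint if and only if $T$ is fibrewise discrete.
\end{corollary}

\begin{proof}
Here $\trm$ is connected, since the split epimorphisms $\eps_{DX}$ are
monomorphisms. Each $q_X$ is a monomorphism, so it is a descent morphism only if it
is invertible. We conclude by Lemma \ref{lem:fibdisc} and Theorem \ref{thm:main}.
\end{proof}

For presheaf toposes with connected terminal object, on the other hand, fibrewise
discreteness is neither necessary (Subsection \ref{ex:head}) nor sufficient
(Proposition \ref{prop:counter}).

\section{Application to descent theory}\label{sect:descent}

In \cite{PL24}, the embedding serves to detect effective descent morphisms of
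enriched categories. This remains possible for point-covered monads, even when
$\trm$ is not connected. We follow the argument of \cite[Lemma 10.4]{PL24}, with
$T_J$ in place of $T$.

\begin{proposition}
If $T$ is point-covered, then $L\colon\Enr\to\Int$ reflects effective descent
morphisms.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.6]{Luc18}, in a pseudopullback of categories with pullbacks and
pullback-preserving functors, a morphism is an effective descent morphism if its two
projections are, and its image in the common base is a descent morphism. By Theorem
\ref{thm:adj}, $\Enr$ is the pseudopullback of $\Cat(T_J,\V)\to\V\leftarrow\Set$.

Let $Lp$ be an effective descent morphism in $\Int$. Any $T$-category with a functor
to a $T_J$-category is itself a $T_J$-category, so $Lp$ is also an effective descent
morphism in $\Cat(T_J,\V)$. It is an epimorphism, and $\cat C\mapsto C_0$ is a left
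adjoint, so $Dp_0$ is an epimorphism. As $D$ is faithful, $p_0$ is surjective. Thus
$p_0$ and $Dp_0$ are split epimorphisms, and the cited theorem applies.
\end{proof}

The resulting criterion can in fact be proved without an embedding, by applying the
method of \cite{Cre99,PL23} directly in $\Enr$. For an enriched functor
$p\colon\cat A\to\cat B$, let $p_2\colon A_2\to B_2$ and $p_3\colon A_3\to B_3$ be
the induced morphisms.

\begin{theorem}\label{thm:descent}
Let $T$ be any cartesian monad on a lextensive category $\V$, and let
$p\colon\cat A\to\cat B$ be an enriched functor. If
\begin{itemize}[label=--]
\item $p_1$ is an effective descent morphism,
\item $p_2$ is a descent morphism, and
\item $p_3$ is an almost descent morphism,
\end{itemize}
then $p$ is an effective descent morphism in $\Enr$.
\end{theorem}

\begin{proof}
The morphism $Dp_0\circ c=c\circ p_1$ is an epimorphism, as $c$ is split by $u$. So
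$Dp_0$ is an epimorphism, and $p_0$ is a split epimorphism.

Let $k\colon\cat E\to\cat F$ be any pullback of $p$ in the category of enriched
graphs, and let $\cat R\rightrightarrows\cat E$ be its kernel pair. Each $k_n$ is a
pullback of $p_n$, and its kernel pair is the corresponding component of $\cat R$.
Hence:
\begin{equation}\label{eq:coeq}
  k_0,\ Dk_0,\ k_1,\ k_2\text{ are coequalizers of the components of }
  \cat R\rightrightarrows\cat E,\text{ and $k_3$ is an epimorphism.}
\end{equation}

Suppose first that $k$ is a pullback of $p$ in $\Enr$. An enriched functor out of
$\cat E$ which coequalizes $\cat R$ factors uniquely through $k_0$ and $k_1$. The
factorization is an enriched functor, because $Dk_0$, $k_1$ and $k_2$ are
epimorphisms. So $k$ is a regular epimorphism, and $p$ is a descent morphism.

Now let $\cat E\to\cat A$ carry a descent datum for $p$. The projection and the
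action are enriched functors
$\cat R=\cat E\times_{\cat B}\cat A\rightrightarrows\cat E$. Their components give
descent data for $p_0$ and $p_1$, which are effective. They descend to a set $Z$ and
an object $F$, with quotient maps $k_0$ and $k_1$.

The morphisms $D\Tt k_0\circ d$ and $Dk_0\circ c$ coequalize $\cat R$, so they induce
a span $D\Tt Z\leftarrow F\to DZ$. This is an enriched graph $\cat F$ over $\cat B$,
and $k\colon\cat E\to\cat F$ is a pullback of $p$ with kernel pair $\cat R$.

Since $\cat R\rightrightarrows\cat E$ are functors, \eqref{eq:coeq} shows that $k_1u$
and $k_1\mu$ descend to morphisms $u\colon DZ\to F$ and $\mu\colon F_2\to F$, which
$k$ preserves. Each axiom for $\cat F$, and for the functor $\cat F\to\cat B$, holds
after composing with one of the epimorphisms $Dk_0$, $k_1$, $k_2$, $k_3$. So $\cat F$
is an enriched category over $\cat B$, and the given datum is its canonical one.
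\end{proof}

In \cite[Theorem 10.5]{PL24}, it is assumed that $\trm$ is connected, $T$ is
fibrewise discrete, and $\eps_{T\trm}$ is a monomorphism. Then each $q_X$ is
invertible, and Lemma \ref{lem:chains} for $T_J$ identifies $p_n$ with $(Lp)_n$. So
that result is a special case of Theorem \ref{thm:descent}, which also covers the
pair $(\fc,\Grph)$.

\section{Epilogue}\label{sect:epilogue}

We close with three questions which our results do not settle.

\subsection{Other base categories}
The necessity in Theorem \ref{thm:main} uses pullback-stable images of $\phi_X$ and
of $T(\trm+q_X)$. We do not know whether it holds in every lextensive category. For
left adjoints given by sums, Proposition \ref{prop:sum} needs no such assumption.

\subsection{Embeddings which do not preserve pullbacks}
Preservation of pullbacks was used only in Lemma \ref{lem:closed}. The conclusion of
that lemma is automatic if $\V$ is regular and $\phi_X$ is a regular epimorphism for
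all nonempty $X$. In that case, full faithfulness alone implies that $T$ is
point-covered. We have not characterized full faithfulness alone in general.

\subsection{Necessary conditions for descent}
The conditions of Theorem \ref{thm:descent} are sufficient, and we do not claim that
they are necessary. It remains to characterize the effective descent morphisms of
$\Enr$.

\begin{thebibliography}{CLW93}

\bibitem[AR94]{AR94} J. Ad\'amek and J. Rosick\'y. \emph{Locally Presentable and
Accessible Categories}. Cambridge University Press, 1994.

\bibitem[Bur71]{Bur71} A. Burroni. $T$-cat\'egories (cat\'egories dans un triple).
\emph{Cahiers Topologie G\'eom. Diff\'erentielle} 12 (1971).

\bibitem[CLW93]{CLW93} A. Carboni, S. Lack and R. F. C. Walters. Introduction to
extensive and distributive categories. \emph{J. Pure Appl. Algebra} 84 (1993).

\bibitem[CT03]{CT03} M. M. Clementino and W. Tholen. Metric, topology and
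multicategory---a common approach. \emph{J. Pure Appl. Algebra} 179 (2003).

\bibitem[CFP17]{CFP17} T. Cottrell, S. Fujii and J. Power. Enriched and internal
categories: an extensive relationship. \emph{Tbilisi Math. J.} 10 (2017).

\bibitem[CS10]{CS10} G. S. H. Cruttwell and M. A. Shulman. A unified framework for
generalized multicategories. \emph{Theory Appl. Categ.} 24 (2010).

\bibitem[FL25]{FL25} S. Fujii and S. Lack. Nerves of generalized multicategories.
arXiv:2512.05232.

\bibitem[Gra66]{Gra66} J. W. Gray. Fibred and cofibred categories. In
\emph{Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)}.
Springer, 1966.

\bibitem[Her00]{Her00} C. Hermida. Representable multicategories. \emph{Adv. Math.}
151 (2000).

\bibitem[HST14]{HST14} D. Hofmann, G. J. Seal and W. Tholen, editors.
\emph{Monoidal Topology}. Cambridge University Press, 2014.

\bibitem[JST04]{JST04} G. Janelidze, M. Sobral and W. Tholen. Beyond Barr exactness:
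effective descent morphisms. In \emph{Categorical Foundations}. Cambridge University
Press, 2004.

\bibitem[JT94]{JT94} G. Janelidze and W. Tholen. Facets of descent, I. \emph{Appl.
Categ. Structures} 2 (1994).

\bibitem[Cre99]{Cre99} I. Le Creurer. \emph{Descent of Internal Categories}. PhD
thesis, Universit\'e Catholique de Louvain, 1999.

\bibitem[Lei04]{Lei04} T. Leinster. \emph{Higher Operads, Higher Categories}.
Cambridge University Press, 2004.

\bibitem[Luc18]{Luc18} F. Lucatelli Nunes. Pseudo-Kan extensions and descent theory.
\emph{Theory Appl. Categ.} 33 (2018).

\bibitem[MSV23]{MSV23} L. Moser, M. Sarazola and P. Verdugo. Internal Grothendieck
construction for enriched categories. arXiv:2308.14455.

\bibitem[Pre25]{Pre25} R. Prezado. \emph{Some aspects of descent theory and
applications}. PhD thesis, arXiv:2502.09337.

\bibitem[PL23]{PL23} R. Prezado and F. Lucatelli Nunes. Descent for internal
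multicategory functors. \emph{Appl. Categ. Structures} 31 (2023).

\bibitem[PL24]{PL24} R. Prezado and F. Lucatelli Nunes. Generalized multicategories:
change-of-base, embedding, and descent. arXiv:2309.08084.

\bibitem[Ver92]{Ver92} D. Verity. \emph{Enriched categories, internal categories and
change of base}. PhD thesis, University of Cambridge, 1992.

\end{thebibliography}

\end{document}
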